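\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\MTP}{\mathrm{MTP}_2}

\begin{document}

\title[Total positivity of Macdonald polynomials]
{Total positivity and log-concavity of Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the Macdonald polynomial $P_\la(x;q,t)$, multiplied by an
explicit function of $x$, is multivariate totally positive of order two in the
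pair $(x,\la)$ if and only if $t\leq q$. This gives the exact range of
parameters in which the inequalities of Okounkov, of Lam, Postnikov and
Pylyavskyy, and of Khare and Tao for the values of Schur polynomials extend to
Macdonald and Jack polynomials. The duality between $x$ and $\la$ leads to a
quadratic equation for $P_\la(x)$. We show that the iteration of this equation
converges and preserves total positivity. As applications we obtain the FKG
inequality and the log-concavity of every row length for Macdonald measures
with $t\leq q$, and we determine for which Jack parameters the hypergeometric
functions of two matrix arguments have monotone likelihood ratio.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{se1}

In \cite{O} Okounkov showed that the Schur polynomials are log-concave in
their index: if all parts of $\la+\mu$ are even, then
\begin{equation}\label{1.1}
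s_{(\la+\mu)/2}(x)^2\geq s_\la(x)s_\mu(x)
\end{equation}
for every $x\in(0,\infty)^n$. Lam, Postnikov and Pylyavskyy \cite{LPP} proved
that the difference of the two sides is Schur positive, and that the same holds
for
\begin{equation}\label{1.2}
s_{\la\vee\mu}(x)s_{\la\wedge\mu}(x)\geq s_\la(x)s_\mu(x),
\end{equation}
where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. Recent
generalizations can be found in \cite{CCPS}. A third property, used by Khare
and Tao \cite{KT} in their work on positivity preservers, is that
\begin{equation}\label{1.3}
s_\la(x)/s_\mu(x)\text{ is nondecreasing in each }x_i
\text{ whenever }\mu\subseteq\la.
\end{equation}
As numerical statements, \eqref{1.1}--\eqref{1.3} all follow from one fact. The
function $\det(x_i^{\la_j+n-j})$ is {\em multivariate totally positive of order
two} ($\MTP$) in the $2n$ variables $(x,\la)$, in the sense of Karlin and
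Rinott \cite{KR}.

It is natural to ask whether this remains true for the Jack and Macdonald
polynomials \cite{M}. The question has a counterpart in multivariate
statistics, where likelihood ratios of eigenvalues are hypergeometric functions
of two matrix arguments, that is, bilinear series in Jack polynomials. Their
total positivity was studied by Perlman and Olkin \cite{PO} and by Richards
\cite{R}. Richards showed that these functions are not pairwise totally
positive, and he obtained modified total positivity properties for complex
Hermitian arguments, where the Jack polynomials reduce to Schur polynomials.

Two methods are available in the Schur case, and neither of them extends. The
first uses determinants. The second applies correlation inequalities to the
lattice of tableaux, see \cite{CP}. However, for $t<q$ the weight of a tableau
in Macdonald's formula contains factors which are log-convex in the differences
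of the entries of each intermediate Gelfand--Tsetlin row, and such factors work
against $\MTP$. There is also a known log-{\em convexity} in the spectral
parameter for spherical functions normalized to be $1$ at the identity
\cite{MN}, but it concerns a different normalization. We are not aware of an
earlier proof of the analogs of \eqref{1.1}--\eqref{1.3} for any $t<q$ and
$n\geq3$.

In this paper we answer the question completely. Let $0<q<1$, $0\leq t<1$, and
\begin{equation}\label{1.4}
K(x,\la)=D(x)P_\la(x;q,t),\qquad
D(x)=\prod_{1\leq i<j\leq n}\frac{(x_j/x_i;q)_\infty}{(tx_j/x_i;q)_\infty},
\end{equation}
where $x_1>\cdots>x_n>0$. We prove that for $t\leq q$
\begin{equation}\label{1.5}
K(x\vee y,\la\vee\mu)\,K(x\wedge y,\la\wedge\mu)\geq K(x,\la)\,K(y,\mu).
\end{equation}
This implies the analogs of \eqref{1.1}, \eqref{1.2} and \eqref{1.3}, and all
three fail when $t>q$. For Jack polynomials the condition is $\theta\geq1$,
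where $t=q^\theta$ and $q\to1$. Our inequalities compare values at positive
points. We do not prove coefficientwise versions.

The proof rests on bispectrality. The Pieri rule is a difference equation in
$\la$, and the duality between $x$ and $\la$ provides a second one. Together
they give a quadratic equation which expresses $K$ as a sum of products of two
copies of $K$. This equation is a form of the Macdonald--Mehta identity of
Cherednik \cite{Ch}, see also \cite{EK}. We read it as a fixed point equation
and show that its iterates, started from the monomial $x^\la$, converge to $K$.
Every iterate is $\MTP$ by the theorem of Ahlswede and Daykin \cite{AD}.
Passing an inequality through a limit of products of positive kernels follows
the strategy of Brascamp and Lieb \cite{BL}. The iteration has the shape of the
Farey tree and resembles the factorizations over rational slopes in \cite{GN},
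although no result from there is used.

Here is the plan of the paper. Section \ref{se2} collects the facts on total
positivity and Macdonald polynomials that we need. In Section \ref{se3} we
derive the quadratic equation. In Section \ref{se4} we iterate it and prove the
main result, Theorem \ref{th4.3}. Section \ref{se5} contains the applications
to Macdonald measures, Jack polynomials and hypergeometric functions.

\section{Macdonald polynomials}\label{se2}

\subsection{Notations and total positivity}\label{ss2.1}
We fix $n\geq2$ and $q\in(0,1)$, and write
$(a;q)_m=\prod_{k=0}^{m-1}(1-aq^k)$ for $0\leq m\leq\infty$. The sets
\begin{equation*}
\La=\{\la\in\Z^n:\la_1\geq\cdots\geq\la_n\},\qquad
X=\{x\in\R^n:x_1>\cdots>x_n>0\}
\end{equation*}
are closed under $\vee$ and $\wedge$. We denote by $e_1,\dots,e_n$ the standard
basis of $\Z^n$, and we put $\one=(1,\dots,1)$, $x^\la=\prod_ix_i^{\la_i}$,
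$\|\la\|^2=\sum_i\la_i^2$ and $\gap(\la)=\min_i(\la_i-\la_{i+1})$.

\begin{Definition}\label{de2.1}
A nonnegative function $h$ on a subset of $\R^N$ closed under $\vee$ and
$\wedge$ is $\MTP$ if $h(u\vee v)h(u\wedge v)\geq h(u)h(v)$ for all $u,v$ in
this subset.
\end{Definition}

Products and pointwise limits of $\MTP$ functions are $\MTP$, and so is every
function of a single coordinate. The function $x^\la$ is $\MTP$ on
$X\times\La$. If $\varphi$ is concave, then $\exp\varphi(\la_i-\la_j)$ is
$\MTP$. Indeed, the values of $\la_i-\la_j$ at $u\vee v$ and $u\wedge v$ lie
between its values at $u$ and $v$, and they have the same sum.

We use the four functions theorem \cite{AD} in the following form. If
$f_1,\dots,f_4\geq0$ are functions on $\La$ with
$f_1(\la)f_2(\mu)\leq f_3(\la\vee\mu)f_4(\la\wedge\mu)$ for all $\la,\mu$, then
\begin{equation}\label{2.1}
\sum f_1\sum f_2\leq\sum f_3\sum f_4.
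\end{equation}
The theorem is usually stated for finite distributive lattices, and
\eqref{2.1} follows by exhausting $\La$ with boxes. In particular, if
$h(u,\nu)$ is $\MTP$ in $(u,\nu)$, then $\sum_{\nu\in\La}h(u,\nu)$ is $\MTP$ in
$u$.

\subsection{Basic formulas}\label{ss2.2}
Let $0<t<1$. We denote by $P_\la(x)=P_\la(x;q,t)$ the monic Macdonald
polynomial, extended to all $\la\in\La$ by
$P_{\la+\one}(x)=x_1\cdots x_nP_\la(x)$. All the formulas quoted in this
subsection are in \cite[Chapter VI, \S\S4, 6, 7]{M}.

The branching rule reads
\begin{equation}\label{2.2}
P_\la(x_1,\dots,x_n)=\sum_{\mu}\psi_{\la/\mu}\,
x_n^{\sum\la_i-\sum\mu_i}P_\mu(x_1,\dots,x_{n-1}),
\end{equation}
where the sum is over $\mu\in\Z^{n-1}$ with $\la_i\geq\mu_i\geq\la_{i+1}$, and
\begin{equation}\label{2.3}
\psi_{\la/\mu}=\prod_{1\leq i\leq j<n}
\frac{f(q^{\mu_i-\mu_j}t^{j-i})f(q^{\la_i-\la_{j+1}}t^{j-i})}
{f(q^{\la_i-\mu_j}t^{j-i})f(q^{\mu_i-\la_{j+1}}t^{j-i})},\qquad
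f(u)=\frac{(tu;q)_\infty}{(qu;q)_\infty}.
\end{equation}
In particular, the coefficients of $P_\la$ are nonnegative.

To $\la\in\La$ we attach the point
\begin{equation*}
\hat\la=(q^{-\la_1},q^{-\la_2}t,\dots,q^{-\la_n}t^{n-1})\in X,
\end{equation*}
and we put $\tau=\hat0$. The map $\la\mapsto\hat\la$ commutes with $\vee$ and
$\wedge$. For $i<j$ let
\begin{equation*}
z_{ij}(\la)=\hat\la_j/\hat\la_i=q^{\la_i-\la_j}t^{j-i}\in(0,t].
\end{equation*}
Since $P_\la$ is homogeneous and unchanged by $(q,t)\mapsto(q^{-1},t^{-1})$,
the evaluation formula and the duality can be written as
\begin{subequations}\label{2.4}
\begin{align}
P_\la(\tau)&=\tau^\la D(\hat\la)/D(\tau),\label{2.4a}\\
P_\la(\hat\nu)P_\nu(\tau)&=P_\nu(\hat\la)P_\la(\tau),\label{2.4b}
\end{align}
\end{subequations}
with $D$ as in \eqref{1.4}.

The Pieri rules for the first and the $(n-1)$-st elementary symmetric
polynomials give
\begin{equation}\label{2.5}
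(x_1^{\pm1}+\cdots+x_n^{\pm1})P_\la(x)
=\sum_{i=1}^n\psi_i^{\pm}(\la)P_{\la\pm e_i}(x).
\end{equation}
Here $\psi_i^\pm(\la)=0$ and the term is omitted if $\la\pm e_i\notin\La$.
Otherwise
\begin{equation}\label{2.6}
\psi_i^+(\la)=\prod_{j<i}\omega(z_{ji}(\la)),\qquad
\psi_i^-(\la)=\prod_{j>i}\omega(z_{ij}(\la)),
\end{equation}
where
\begin{equation}\label{2.7}
\omega(z)=\frac{(1-z/t)(1-tz/q)}{(1-z)(1-z/q)}
=1-\frac{z(1-t)(t^{-1}-q^{-1})}{(1-z)(1-z/q)}.
\end{equation}
The arguments of $\omega$ in \eqref{2.6} are at most $qt$. Hence
$\psi_i^\pm\geq0$, and $\psi_i^\pm\leq1$ when $t\leq q$.

\subsection{The normalized function $\Psi$}\label{ss2.3}
For $(x,\la)\in X\times\La$ we set
\begin{equation}\label{2.8}
\Psi(x,\la)=x^{-\la}K(x,\la)=x^{-\la}D(x)P_\la(x).
\end{equation}
Since $\hat\nu^{-\la}=q^{\la\cdot\nu}\tau^{-\la}$, formula \eqref{2.4a} gives
\begin{equation}\label{2.9}
\Psi(\hat\nu,\la)
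=D(\tau)\,q^{\la\cdot\nu}\tau^{-\la-\nu}P_\la(\hat\nu)P_\nu(\tau).
\end{equation}
Thus the duality \eqref{2.4b} takes the form
\begin{equation}\label{2.10}
\Psi(\hat\nu,\la)=\Psi(\hat\la,\nu).
\end{equation}

\begin{Lemma}\label{le2.2}
Fix $x\in X$. The function $\la\mapsto\Psi(x,\la)$ is bounded, it is at least
$D(x)$, and it tends to $1$ as $\gap(\la)\to\infty$.
\end{Lemma}

\begin{proof}
The lower bound holds because $P_\la$ is monic with nonnegative coefficients.
For the other two claims we use induction on $n$, the case of one variable
being trivial. Put $m_i=\la_i-\mu_i$ and $x'=(x_1,\dots,x_{n-1})$. Then
\eqref{2.2} becomes
\begin{equation*}
x^{-\la}P_\la(x)=\sum_{0\leq m_i\leq\la_i-\la_{i+1}}\psi_{\la/\mu}
\prod_{i<n}(x_n/x_i)^{m_i}\cdot(x')^{-\mu}P_\mu(x').
\end{equation*}
The function $f$ is continuous and positive on $[0,1]$, so $\psi_{\la/\mu}$ is
bounded uniformly in $\la$ and $\mu$. By the induction hypothesis the summand
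is at most a constant times $\prod_i(x_n/x_i)^{m_i}$, which is summable. This
proves boundedness.

Now fix $m$ and let $\gap(\la)\to\infty$. Then
$(x')^{-\mu}P_\mu(x')\to1/D(x')$. Since $f(0)=1$, we also have
\begin{equation*}
\psi_{\la/\mu}\to\prod_{i<n}\frac{f(1)}{f(q^{m_i})}
=\prod_{i<n}\frac{(t;q)_{m_i}}{(q;q)_{m_i}}.
\end{equation*}
By dominated convergence and the $q$-binomial theorem,
$x^{-\la}P_\la(x)\to1/D(x)$.
\end{proof}

\section{Bispectrality and a quadratic equation}\label{se3}
Throughout this section $0<t<q$.

\subsection{Two lemmas}\label{ss3.1}
The first lemma characterizes $\Psi$ by a single difference equation. For Schur
polynomials the random walk in its proof is well known, see \cite{OC}.

\begin{Lemma}\label{le3.1}
Fix $x\in X$ and put $p_i=x_i/(x_1+\cdots+x_n)$. The function
$u(\la)=\Psi(x,\la)$ is the only bounded function on $\La$ such that
\begin{equation}\label{3.1}
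u(\la)=\sum_{i=1}^np_i\psi_i^+(\la)u(\la+e_i)
\end{equation}
and $u(\la)\to1$ as $\gap(\la)\to\infty$. Moreover,
\begin{equation}\label{3.2}
D(x)\leq\Psi(x,\la)\leq1.
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{2.5} and Lemma \ref{le2.2}, the function $\Psi(x,\cdot)$ has the
stated properties. Let $u$ be any function with these properties. Consider the
random walk $\la^{(m)}$ on $\Z^n$ which starts at $\la$ and makes the step
$e_i$ with probability $p_i$. Let $C_m$ be the product of the factors
$\psi_i^+$ along its first $m$ steps, with $C_m=0$ once the walk has left
$\La$. Since $0\leq\psi_i^+\leq1$, the sequence $C_m$ decreases to a limit
$C_\infty\in[0,1]$.

Equation \eqref{3.1} gives $u(\la)=\Ex[C_mu(\la^{(m)})]$. Since
$p_1>\cdots>p_n$, the law of large numbers shows that
$\gap(\la^{(m)})\to\infty$ almost surely. Therefore $u(\la)=\Ex[C_\infty]$.
This proves uniqueness and the upper bound in \eqref{3.2}. The lower bound is
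in Lemma \ref{le2.2}.
\end{proof}

Next we introduce the weight
\begin{equation}\label{3.3}
E(\la)=\prod_{i<j}\varepsilon(z_{ij}(\la)),\qquad
\varepsilon(z)=\frac{(tz;q)_\infty(qz/t;q)_\infty}{(z;q)_\infty(qz;q)_\infty}.
\end{equation}

\begin{Lemma}\label{le3.2}
The function $E$ has the following properties.
\begin{itemize}
\item[(i)] If $\la$ and $\la+e_i$ belong to $\La$, then
$E(\la+e_i)\psi_i^-(\la+e_i)=E(\la)\psi_i^+(\la)$.
\item[(ii)] $E$ is $\MTP$ on $\La$, and $0<E<1$.
\item[(iii)] Along any sequence in $\La$ we have $E(\la)\to1$ if and only if
$\gap(\la)\to\infty$.
\item[(iv)] $D(\hat\la)\geq E(\la)^A$, where $A=t/(q-t)$.
\end{itemize}
\end{Lemma}

\begin{proof}
We have $\varepsilon(z/q)=\omega(z)\varepsilon(z)$. Replacing $\la$ by
$\la+e_i$ divides $z_{ji}$ by $q$ for $j<i$ and multiplies $z_{ij}$ by $q$ for
$j>i$. Comparing with \eqref{2.6} we get (i).

For $0<z\leq t$ we have the convergent expansions
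\begin{subequations}\label{3.4}
\begin{align}
-\log\varepsilon(z)&=\sum_{m\geq1}\frac{1-t^m}{m(1-q^m)}
\left(\frac{q^m}{t^m}-1\right)z^m,\label{3.4a}\\
-\log\frac{(z;q)_\infty}{(tz;q)_\infty}
&=\sum_{m\geq1}\frac{1-t^m}{m(1-q^m)}\,z^m.\label{3.4b}
\end{align}
\end{subequations}
Because $t<q$, all coefficients in \eqref{3.4a} are positive. Thus
$\log\varepsilon(z_{ij}(\la))$ is a negative concave function of
$\la_i-\la_j$, which increases to $0$. This gives (ii) and (iii). Finally,
$(q/t)^m-1\geq1/A$ for all $m\geq1$, so (iv) follows by comparing the two
series.
\end{proof}

\subsection{The quadratic equation}\label{ss3.2}
For $x\in X$ we define a probability distribution on $\Z^n$ by
\begin{equation*}
g_x(\kappa)=\frac{q^{\|\kappa\|^2/2}x^\kappa}{\Theta(x)},\qquad
\Theta(x)=\prod_{i=1}^n\sum_{m\in\Z}q^{m^2/2}x_i^m.
\end{equation*}
For a function $F:X\times\La\to[0,1]$ we put
\begin{equation}\label{3.5}
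(\cR F)(x,\la)=\sum_{\nu\in\La}g_x(\nu-\la)\,E(\nu)\,F(x,\nu)\,F(\hat\nu,\la).
\end{equation}
The function $\cR F$ again takes values in $[0,1]$.

The next statement is equivalent to the expansion of $\Theta P_\la$ in
Macdonald polynomials due to Cherednik \cite{Ch}. We include a proof, since our
argument depends on the exact normalization.

\begin{Proposition}\label{pr3.3}
We have $\cR\Psi=\Psi$.
\end{Proposition}

\begin{proof}
Let $S(\la,\nu)=P_\la(\hat\nu)P_\nu(\tau)$, which is symmetric by \eqref{2.4b}.
Put $\sigma_\pm(\la)=\sum_i\hat\la_i^{\pm1}$ and consider the difference
operators
\begin{equation*}
(U_\la h)(\la)=\sum_i\psi_i^+(\la)h(\la+e_i),\qquad
(V_\nu h)(\nu)=\sum_i\psi_i^-(\nu)h(\nu-e_i).
\end{equation*}
The Pieri rules \eqref{2.5} and the symmetry of $S$ give the bispectral pair of
equations
\begin{equation*}
U_\la S=\sigma_+(\nu)S,\qquad V_\nu S=\sigma_-(\la)S.
\end{equation*}
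The two operators act on different variables, so
\begin{equation*}
U_\la(\sigma_-(\la)S)=U_\la V_\nu S=V_\nu(\sigma_+(\nu)S).
\end{equation*}
We subtract $\sigma_-(\la)U_\la S=\sigma_+(\nu)V_\nu S$ and use
\begin{equation*}
\sigma_-(\la+e_i)-\sigma_-(\la)=(q-1)\hat\la_i^{-1},\qquad
\sigma_+(\nu-e_i)-\sigma_+(\nu)=(q-1)\hat\nu_i.
\end{equation*}
The result is
\begin{equation}\label{3.6}
\sum_i\psi_i^+(\la)\hat\la_i^{-1}S(\la+e_i,\nu)
=\sum_i\psi_i^-(\nu)\hat\nu_iS(\la,\nu-e_i).
\end{equation}

Let $\gamma(\la)=q^{\|\la\|^2/2}\tau^{-\la}$. By \eqref{2.9},
\begin{equation*}
M(\la,\nu):=q^{\|\nu-\la\|^2/2}\Psi(\hat\nu,\la)
=D(\tau)\gamma(\la)\gamma(\nu)S(\la,\nu).
\end{equation*}
Since $\gamma(\la+e_i)=q^{1/2}\hat\la_i^{-1}\gamma(\la)$ and
$\gamma(\nu-e_i)=q^{1/2}\hat\nu_i\gamma(\nu)$, equation \eqref{3.6} says that
$U_\la M=V_\nu M$.

Now fix $x\in X$ and put $u(\la)=(\cR\Psi)(x,\la)$. By \eqref{3.2} we have
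$0\leq u\leq1$. Definition \eqref{3.5} can be rewritten as
\begin{equation*}
u(\la)=\frac{x^{-\la}D(x)}{\Theta(x)}\,Y(\la),\qquad
Y(\la)=\sum_{\nu\in\La}M(\la,\nu)E(\nu)P_\nu(x).
\end{equation*}
All terms are nonnegative, so we may rearrange the sums. Using
$U_\la M=V_\nu M$, then Lemma \ref{le3.2}(i), and then \eqref{2.5}, we find
\begin{align*}
(U_\la Y)(\la)
&=\sum_{\nu}\sum_i\psi_i^-(\nu)M(\la,\nu-e_i)E(\nu)P_\nu(x)\\
&=\sum_{\kappa}M(\la,\kappa)E(\kappa)\sum_i\psi_i^+(\kappa)P_{\kappa+e_i}(x)
=(x_1+\cdots+x_n)Y(\la).
\end{align*}
This means that $u$ satisfies \eqref{3.1}.

It remains to find the limit of $u$. Fix $\kappa\in\Z^n$, put
$\nu=\la+\kappa$, and let $\gap(\la)\to\infty$. Eventually $\nu\in\La$, and
both $E(\nu)$ and $\Psi(x,\nu)$ tend to $1$. So does $\Psi(\hat\nu,\la)$, which
lies between $D(\hat\nu)$ and $1$. By dominated convergence
$u(\la)\to\sum_\kappa g_x(\kappa)=1$. Lemma \ref{le3.1} now gives
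$u=\Psi(x,\cdot)$.
\end{proof}

\section{Total positivity}\label{se4}

\subsection{Iteration of the quadratic equation}\label{ss4.1}
We keep the assumption $0<t<q$. Let $F_0\equiv1$ and $F_{m+1}=\cR F_m$.

\begin{Lemma}\label{le4.1}
For every $m\geq0$ the function $x^\la F_m(x,\la)$ is $\MTP$ on $X\times\La$.
\end{Lemma}

\begin{proof}
Write $K_m(x,\la)=x^\la F_m(x,\la)$. The claim holds for $K_0=x^\la$. Since
\begin{equation*}
q^{\|\nu-\la\|^2/2}\hat\nu^{-\la}=q^{\|\nu\|^2/2}q^{\|\la\|^2/2}\tau^{-\la},
\end{equation*}
definition \eqref{3.5} gives
\begin{equation*}
K_{m+1}(x,\la)=\frac{q^{\|\la\|^2/2}\tau^{-\la}}{\Theta(x)}
\sum_{\nu\in\La}q^{\|\nu\|^2/2}E(\nu)K_m(x,\nu)K_m(\hat\nu,\la).
\end{equation*}
The factor in front of the sum and $q^{\|\nu\|^2/2}$ are products of functions
of single coordinates. The function $E$ is $\MTP$ by Lemma \ref{le3.2}(ii), and
$\nu\mapsto\hat\nu$ commutes with $\vee$ and $\wedge$. Hence, if $K_m$ is
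$\MTP$, the summand is $\MTP$ in $(x,\nu,\la)$. By \eqref{2.1}, $K_{m+1}$ is
$\MTP$.
\end{proof}

\begin{Proposition}\label{pr4.2}
For every $(x,\la)\in X\times\La$ we have
$\lim_{m\to\infty}F_m(x,\la)=\Psi(x,\la)$.
\end{Proposition}

\begin{proof}
We represent the iterates of $\cR$ by a branching process. Its $m$-th
generation $Z_m$ is a list of $2^m$ elements of $X\times\La$, and $Z_0$
consists of $(x,\la)$.

To pass from $Z_{m-1}$ to $Z_m$, every member $(y,\mu)$ of $Z_{m-1}$
independently draws $\nu\in\Z^n$ with probability $g_y(\nu-\mu)$. If all the
drawn points lie in $\La$, each member $(y,\mu)$ is replaced by its two
children
\begin{equation*}
(y,\nu)\quad\text{and}\quad(\hat\nu,\mu),
\end{equation*}
in this order, and we let $w_m$ be the product of the numbers $E(\nu)$ over all
the draws. Otherwise the process stops, and we put $w_k=0$ for all $k\geq m$.

Let $W_m=w_1\cdots w_m$. This sequence decreases to a limit $W\in[0,1]$.
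Conditioning on one generation at a time, we obtain from \eqref{3.5} that
\begin{equation*}
(\cR^mF)(x,\la)=\Ex\Big[W_m\prod_{(y,\mu)\in Z_m}F(y,\mu)\Big]
\end{equation*}
for every $F:X\times\La\to[0,1]$. Taking $F\equiv1$ gives
$F_m(x,\la)\to\Ex[W]$. Taking $F=\Psi$ and using Proposition \ref{pr3.3} gives
\begin{equation}\label{4.1}
\Psi(x,\la)=\Ex[W_m\Pi_m],\qquad
\Pi_m=\prod_{(y,\mu)\in Z_m}\Psi(y,\mu)\leq1.
\end{equation}
By dominated convergence it is enough to show that $\Pi_m\to1$ on the event
$W>0$.

On this event the process never stops and $w_m\to1$. The first member of $Z_m$
has the form $(x,\nu^{(m)})$, where $\nu^{(m)}$ is one of the points drawn at
step $m$. Every other member has a first entry of the form $\hat\kappa$ with
$\kappa\in\La$.

Consider a member $(y,\mu)$ of $Z_{m-1}$ which draws $\nu$. By \eqref{3.2} and
Lemma \ref{le3.2}(iv), its second child contributes
\begin{equation*}
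\Psi(\hat\nu,\mu)\geq D(\hat\nu)\geq E(\nu)^A.
\end{equation*}
If $y=\hat\kappa$, the duality \eqref{2.10} gives the same bound for its first
child:
\begin{equation*}
\Psi(\hat\kappa,\nu)=\Psi(\hat\nu,\kappa)\geq E(\nu)^A.
\end{equation*}
Multiplying these bounds we get
\begin{equation*}
1\geq\Pi_m\geq w_m^{2A}\,\Psi(x,\nu^{(m)}).
\end{equation*}
Finally, $E(\nu^{(m)})\geq w_m\to1$. So $\gap(\nu^{(m)})\to\infty$ by Lemma
\ref{le3.2}(iii), and $\Psi(x,\nu^{(m)})\to1$ by Lemma \ref{le2.2}. Thus
$\Pi_m\to1$.
\end{proof}

\subsection{The inequalities}\label{ss4.2}
From now on we allow all $t\in[0,1)$. Floors and ceilings of vectors are taken
coordinatewise.

\begin{Theorem}\label{th4.3}
Let $n\geq2$, $0<q<1$ and $0\leq t<1$. The following statements are equivalent.
\begin{itemize}
\item[(i)] $t\leq q$.
\item[(ii)] The function $D(x)P_\la(x;q,t)$ is $\MTP$ on $X\times\La$.
\item[(iii)] For all $\la,\mu\in\La$ and $x\in(0,\infty)^n$,
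\begin{equation*}
P_{\la\vee\mu}(x)P_{\la\wedge\mu}(x)\geq P_\la(x)P_\mu(x).
\end{equation*}
\item[(iv)] For all $\la,\mu\in\La$ and $x\in(0,\infty)^n$,
\begin{equation*}
P_{\lceil(\la+\mu)/2\rceil}(x)P_{\lfloor(\la+\mu)/2\rfloor}(x)
\geq P_\la(x)P_\mu(x).
\end{equation*}
\item[(v)] If $\mu_i\leq\la_i$ for all $i$, then $P_\la/P_\mu$ is nondecreasing
in each variable on $(0,\infty)^n$.
\end{itemize}
\end{Theorem}

\begin{proof}
(i)$\Rightarrow$(ii). For $0<t<q$ this follows from Lemma \ref{le4.1} and
Proposition \ref{pr4.2}. The cases $t=0$ and $t=q$ follow by continuity.

(ii)$\Rightarrow$(iii). Take $y=x$ in \eqref{1.5}. The inequality extends from
$X$ to $(0,\infty)^n$ by symmetry and continuity.

(ii)$\Rightarrow$(v). If $x\leq y$ in $X$ and $\mu\leq\la$ coordinatewise, then
\eqref{1.5} gives
\begin{equation*}
P_\la(y)P_\mu(x)\geq P_\la(x)P_\mu(y).
\end{equation*}
This extends to arbitrary positive vectors $x\leq y$ by symmetry and
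continuity, since their decreasing rearrangements are ordered in the same way.

(iii)$\Rightarrow$(iv). Apply (iii) to $\la-\one$ and $\mu$, and multiply by
$x_1\cdots x_n$. We obtain
\begin{equation}\label{4.2}
P_{(\la-\one)\vee\mu}(x)P_{\la\wedge(\mu+\one)}(x)\geq P_\la(x)P_\mu(x).
\end{equation}
Thus each of the two moves
\begin{equation*}
(\la,\mu)\mapsto(\la\vee\mu,\la\wedge\mu),\qquad
(\la,\mu)\mapsto((\la-\one)\vee\mu,\la\wedge(\mu+\one))
\end{equation*}
preserves $\la+\mu$ and does not decrease $P_\la P_\mu$. After the first move
all the differences $d_i=\la_i-\mu_i$ are nonnegative. The second move followed
by the first one fixes $d_i=0$ and replaces $d_i\geq1$ by $|d_i-2|$. After
finitely many repetitions all $d_i$ are $0$ or $1$, and this gives (iv).

It remains to show that (iv) and (v) both fail if $t>q$. By continuity we may
evaluate at $x=(1,z,0,\dots,0)$. From \eqref{2.2} we have, for $m\geq1$,
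\begin{equation}\label{4.3}
\begin{split}
&P_{(m)}(1,z)=1+c_mz+O(z^2),\\
&c_m=\frac{(1-t)(1-q^m)}{(1-q)(1-tq^{m-1})}
=\frac{1-t}{1-q}\left(\frac qt+\frac{1-q/t}{1-tq^{m-1}}\right).
\end{split}
\end{equation}
If $t>q$, the sequence $c_m$ is strictly decreasing and strictly convex. The
inequality $c_2<c_1$ shows that $P_{(2)}/P_{(1)}$ decreases in $z$ near $0$,
which contradicts (v). The inequality $2c_2<c_1+c_3$ shows that
$P_{(2)}^2<P_{(1)}P_{(3)}$ for small $z>0$, which contradicts (iv).
\end{proof}

\begin{Remark}\label{re4.4}
The factor $D$ cannot be improved. Suppose that $\tilde D>0$ and that
$\tilde D(x)P_\la(x)$ is $\MTP$ in $x$ for every $\la$. Dividing by $x^\la$ and
letting $\gap(\la)\to\infty$, we see from Lemma \ref{le2.2} that $\tilde D/D$
is $\MTP$.
\end{Remark}

\section{Applications}\label{se5}

\subsection{Macdonald measures}\label{ss5.1}
Let $\La_+=\{\la\in\La:\la_n\geq0\}$. For $x,y\in(0,\infty)^n$ with all
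$x_iy_j<1$, the Macdonald measure \cite{BC} is the probability distribution on
$\La_+$ proportional to
\begin{equation*}
h(\la)=b_\la P_\la(x)P_\la(y),
\end{equation*}
where $b_\la$ is the coefficient in the Cauchy identity. By
\cite[Chapter VI, \S6]{M},
\begin{equation}\label{5.1}
b_\la=\prod_{1\leq i\leq j\leq n}
\frac{f(q^{\la_i-\la_j}t^{j-i})}{f(q^{\la_i-\la_{j+1}}t^{j-i})}
=E(\la)\prod_{i=1}^n\frac{f(1)}{f(q^{\la_i}t^{n-i})},
\end{equation}
with $\la_{n+1}=0$. The second equality uses $f(z)/f(z/t)=\varepsilon(z)$.

Log-concavity of the row lengths for discrete Coulomb gases was studied in
\cite{BK}. Deducing such a statement from the four functions theorem, as we do
below, is in the spirit of \cite{HKS}.

\begin{Theorem}\label{th5.1}
Let $0\leq t\leq q$, and let $\la$ be distributed according to a Macdonald
measure.
\begin{itemize}
\item[(i)] Any two bounded nondecreasing functions of $\la$ have nonnegative
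covariance.
\item[(ii)] For every $i$, the sequence $\pi(a)=\mathbb P(\la_i=a)$ is
log-concave.
\end{itemize}
\end{Theorem}

\begin{proof}
We extend $h$ by $0$ to $\La$ and claim that for all $\kappa,\mu\in\La$
\begin{subequations}\label{5.2}
\begin{align}
h(\kappa\vee\mu)h(\kappa\wedge\mu)&\geq h(\kappa)h(\mu),\label{5.2a}\\
h(\kappa\vee\mu)h((\kappa\wedge\mu)+\one)
&\geq h(\kappa+\one)h(\mu).\label{5.2b}
\end{align}
\end{subequations}
By continuity we may assume that $0<t<q$. Both inequalities hold for the
factors $P_\la(x)$ and $P_\la(y)$ by Theorem \ref{th4.3}(iii) and \eqref{4.2}.
They hold for $E$, which is $\MTP$ and satisfies $E(\la+\one)=E(\la)$. They
also hold for every log-concave function of a single coordinate which is
positive on $\Z_{\geq0}$ and zero elsewhere. The remaining factors in
\eqref{5.1} are of this type, because
\begin{equation*}
\log f(u)=\sum_{m\geq1}\frac{q^m-t^m}{m(1-q^m)}u^m
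\end{equation*}
has nonnegative coefficients. This proves \eqref{5.2}.

For (i), we may assume that the two functions $u,v$ are nonnegative. By
\eqref{5.2a} we can apply \eqref{2.1} to
$(f_1,f_2,f_3,f_4)=(hu,hv,huv,h)$.

For (ii), let $\chi_a$ be the indicator of the set where the $i$-th coordinate
equals $a$. By \eqref{5.2b} we can apply \eqref{2.1} to
\begin{equation*}
f_1=\chi_a\,h(\cdot+\one),\quad f_2=\chi_{a-1}\,h,\quad
f_3=\chi_a\,h,\quad f_4=\chi_{a-1}\,h(\cdot+\one).
\end{equation*}
This gives $\pi(a+1)\pi(a-1)\leq\pi(a)^2$.
\end{proof}

\subsection{Jack polynomials and hypergeometric functions}\label{ss5.2}
For $\theta>0$ let $P_\la(x;\theta)$ and $b_\la(\theta)$ be the limits of
$P_\la(x;q,q^\theta)$ and $b_\la$ as $q\to1$. Thus $P_\la(x;\theta)$ is the
monic Jack polynomial with parameter $\alpha=1/\theta$. Put
$\Delta(x)=\prod_{i<j}(x_i-x_j)$.

\begin{Theorem}\label{th5.2}
The function $\Delta(x)^\theta P_\la(x;\theta)$ is $\MTP$ on $X\times\La$ if
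and only if $\theta\geq1$. Each of the statements {\rm(iii)--(v)} of Theorem
\ref{th4.3} for Jack polynomials is also equivalent to $\theta\geq1$.
\end{Theorem}

\begin{proof}
In the limit, $D(x)$ tends to $\prod_{i<j}(1-x_j/x_i)^\theta$, which is
$\Delta(x)^\theta$ times a product of functions of single coordinates. Hence
all the statements for $\theta\geq1$ are limits of those in Theorem
\ref{th4.3}. The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) and
(ii)$\Rightarrow$(v) are proved as before. The coefficient in \eqref{4.3}
becomes
\begin{equation}\label{5.3}
c_m=\theta+\frac{\theta(1-\theta)}{m+\theta-1},\qquad m\geq1.
\end{equation}
For $\theta<1$ this sequence is strictly decreasing and strictly convex, so
(iv) and (v) fail.
\end{proof}

Finally, consider a series
\begin{equation}\label{5.4}
\mathcal F(x,y)=\sum_{\la\in\La_+}v_1(\la_1)\cdots v_n(\la_n)\,
b_\la(\theta)P_\la(x;\theta)P_\la(y;\theta)
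\end{equation}
with positive weights $v_i$, which converges for all $x,y$. The hypergeometric
functions ${}_rF_s$ of two matrix arguments, with $r\leq s$ and all parameters
greater than $(n-1)\theta$, are of this form. The values
$\theta=\frac12,1,2$ correspond to real, complex and quaternionic matrices.

\begin{Theorem}\label{th5.3}
If $\theta\geq1$, then $\Delta(x)^\theta\Delta(y)^\theta\mathcal F(x,y)$ is
$\MTP$ on $X\times X$. In particular, $\mathcal F$ has monotone likelihood
ratio:
\begin{equation}\label{5.5}
\mathcal F(x',y')\mathcal F(x,y)\geq\mathcal F(x',y)\mathcal F(x,y')
\qquad\text{for }x\leq x'\text{ and }y\leq y'\text{ in }X.
\end{equation}
If $0<\theta<1$, then \eqref{5.5} is false, and therefore no function of the
form $u_1(x)u_2(y)\mathcal F(x,y)$ with $u_1,u_2>0$ is $\MTP$.
\end{Theorem}

\begin{proof}
Let $\theta\geq1$. By \eqref{5.1} and Lemma \ref{le3.2}(ii), the function
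$b_\la(\theta)$ is a limit of $\MTP$ functions. By Theorem \ref{th5.2}, the
summand in \eqref{5.4} multiplied by $\Delta(x)^\theta\Delta(y)^\theta$ is
$\MTP$ in $(x,y,\la)$. The first claim follows from \eqref{2.1}.

Let $\theta<1$ and suppose that \eqref{5.5} holds. By continuity it holds on
the closure of $X\times X$. Take $x=(1,z,0,\dots,0)$ and $y=(s,0,\dots,0)$.
Only one-row partitions contribute to \eqref{5.4}, so
\begin{equation*}
\mathcal F(x,y)=\sum_{m\geq0}a_ms^mP_{(m)}(1,z;\theta)
\end{equation*}
with all $a_m>0$. By \eqref{5.5}, the function
\begin{equation*}
G(s)=\frac{\partial}{\partial z}\log\mathcal F\Big|_{z=0}
=\frac{\sum_ma_mc_ms^m}{\sum_ma_ms^m}
\end{equation*}
is nondecreasing for $s>0$. Here $c_0=0$, and $c_m$ is given by \eqref{5.3} for
$m\geq1$. Since $c_m\to\theta$ and both series are entire, $G(s)\to\theta$ as
$s\to\infty$. On the other hand, $c_m>\theta$ for all $m\geq1$, so
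$G(s)>\theta$ for large $s$. This is a contradiction.
\end{proof}

\end{document}
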